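\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pts}[1]{\foreach \p in {#1} {\node[fill=black,circle,inner sep=1pt] at \p {};}}
\newcommand{\hexa}{\draw (-1,0)--(1,0)--(3,2)--(2,3)--(-2,3)--(-3,2)--cycle;
\draw (-1,0)--(2,3) (1,0)--(-2,3);
\pts{(-1,0),(1,0),(3,2),(2,3),(-2,3),(-3,2)}}

\begin{document}
\title{\bf Drawing cubic graphs with three slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a graph of maximum degree at most three has a straight-line drawing with three slopes if and only if it contains neither $K_4$, nor $K_4$ with one edge subdivided once, nor the triangular prism. This determines the slope number of every cubic graph. We deduce that a set of slopes, of any size, suffices for all cubic graphs exactly when it suffices for $K_4$, which settles a conjecture of Mukkamala and P\'alv\"olgyi.
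\end{abstract}

\section{Introduction}

In a {\em straight-line drawing} of a graph the vertices are distinct points of the plane, and each edge is a segment that contains no vertex besides its two ends. Edges may cross. The {\em slope number} of a graph, introduced by Wade and Chu \cite{wc}, is the least number of edge slopes in such a drawing. All graphs in this paper are finite and simple.

Graphs of maximum degree five can have arbitrarily large slope number \cite{bmw,pp}, but cubic ($3$-regular) graphs cannot. Keszegh, Pach, P\'alv\"olgyi and T\'oth \cite{kppt} drew them with five slopes, and Mukkamala and Szegedy \cite{ms} drew the connected ones with four. Engelstein \cite{eng} drew $3$-connected Hamiltonian cubic graphs with the {\em basic} slopes $0,\pi/4,\pi/2,3\pi/4$. Finally, Mukkamala and P\'alv\"olgyi \cite{mp} proved that the four basic slopes suffice for every cubic graph.

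Four slopes are needed for $K_4$. In general, however, the only evident lower bound is three, which comes from the edges at a corner of the convex hull. We show that this lower bound is attained unless one of three small subgraphs is present. Let $K_4^+$ be the five-vertex graph obtained by subdividing one edge of $K_4$. The {\em prism} consists of two triangles joined by a perfect matching.

\begin{theorem}\label{main}
Let $S$ be any set of three slopes. A graph of maximum degree at most three has a straight-line drawing with slopes from $S$ if and only if it contains none of $K_4$, $K_4^+$ and the prism as a subgraph.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\begin{scope}
\hexa \draw (-3,2)--(3,2); \node at (0,-1) {$K_{3,3}$};
\end{scope}
\begin{scope}[xshift=7.2cm]
\hexa \draw (-3,2)--(-1,2) (1,2)--(3,2); \pts{(-1,2),(1,2)}
\node at (0,-1) {$J$};
\end{scope}
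\begin{scope}[xshift=14.4cm]
\hexa \draw (-3,2)--(3,2) (-0.5,0.5)--(0.5,0.5); \pts{(-0.5,0.5),(0.5,0.5)}
\node at (0,-1) {Wagner graph};
\end{scope}
\begin{scope}[xshift=21.6cm]
\hexa \draw (-3,2)--(3,2) (-0.5,0.5)--(0.5,0.5) (0,0.5)--(1.5,2);
\pts{(-0.5,0.5),(0.5,0.5),(0,0.5),(1.5,2)}
\node at (0,-1) {Petersen graph};
\end{scope}
\end{tikzpicture}
\caption{Four cubic graphs drawn with three slopes.}
\label{small}
\end{figure}

A copy of $K_4^+$ in a cubic graph is attached to the rest by a bridge. Together with the upper bound of four, the theorem therefore gives the following.

\begin{corollary}
A connected cubic graph has slope number four if it is $K_4$ or the prism or contains $K_4^+$, and slope number three otherwise. In particular, every $2$-connected cubic graph on at least eight vertices, and every triangle-free cubic graph, has slope number three.
\end{corollary}

Following \cite{mp}, a set of slopes is {\em good} if all cubic graphs can be drawn with it. Mukkamala and P\'alv\"olgyi showed that a set of {\em four} slopes is good exactly when $K_4$ can be drawn with it. They conjectured that a single finite graph tests goodness for sets of all sizes, and left open whether $K_4$ is such a graph. In the last section we show that it is.

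\begin{theorem}\label{good}
Every graph of maximum degree at most three that does not contain $K_4$ can be drawn with any four given slopes. Consequently, an arbitrary set of slopes is good if and only if $K_4$ can be drawn with it.
\end{theorem}

Since a square with its diagonals uses the basic slopes, this contains the main theorem of \cite{mp}. Our proofs do not rely on that theorem, nor on computer calculations or tables of graphs.

The closest earlier results on three slopes concern planar graphs. Dujmovi\'c, Eppstein, Suderman and Wood \cite{desw} showed that a $3$-connected cubic plane graph has a crossing-free drawing in which all but three edges use three slopes; see also Kant \cite{kant}. It is also known that $K_{3,3}$ (see \cite{dsw}) and the Petersen graph can be drawn with three slopes.

We borrow three ideas from earlier work. Prescribing rationally independent coordinates, with one exceptional vertex on a cycle, comes from \cite{kppt}. Triangles are removed by a reduction in \cite{ms}. Drawing the two sides of a cut far apart and joining them by parallel edges is the method of \cite{mp}.

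Section \ref{sec2} contains the proof of Theorem \ref{main}. In Section \ref{sec3} we prove Theorem \ref{good} and list some questions.

\section{Proof of Theorem \ref{main}}\label{sec2}

The main case is that of a cubic graph without triangles and copies of $K_{2,3}$. We cut such a graph into a shortest cycle, a sequence of trees, and some further cycles. These parts are placed from left to right, and almost all remaining edges are horizontal. The trees can be drawn whatever the heights of the horizontal edges are, so only the cycles impose conditions. The other graphs are handled by substitution.

\subsection{Definitions and substitution}

A linear map takes any three slopes to any other three. In this section a {\em drawing} is therefore a straight-line drawing with the horizontal slope $0$ and the {\em slanted} slopes $\pi/4$ and $3\pi/4$. The {\em height} of a point is its $y$-coordinate.

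An edge leaves a vertex in one of the directions E, NE, NW, W, SW, SE. A {\em symmetry} is a linear map preserving the hexagon with vertices $(\pm2,0)$, $(\pm1,\pm1)$. The symmetries act on the six directions as the dihedral group of order $12$. The triples of directions form three orbits: a {\em fan} consists of three consecutive directions, a {\em T} contains two opposite directions, and a {\em Y} is one of $\{\rm E,NW,SW\}$ and $\{\rm W,NE,SE\}$. We use the same names for the vertices of degree three in a drawing.

\begin{definition}
A {\em leg} is a dangling edge with only one end. A {\em pole} is a graph with legs in which every vertex has degree three, legs included. For a set $X$ of vertices, $d(X)$ is the number of edges and legs leaving $X$. In a drawing, a leg is a ray in one of the six directions that contains no vertex other than its starting point.
\end{definition}

\begin{definition}
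To {\em expand} a vertex of degree three is to replace it by a triangle or a $K_{2,3}$, attaching its three edges or legs to the three vertices of degree two. An {\em expansion} of a pole is the result of zero or more such steps. A pole is {\em reduced} if it has no subgraph isomorphic to a triangle or to $K_{2,3}$.
\end{definition}

For each edge $e=vw$ of a drawing, fix a nonzero linear form $\lambda_e$ on the plane that vanishes in the direction of $e$. The drawing is {\em flexible} if the system
\[
\lambda_e(q_v-q_w)=c_e\qquad(e=vw\text{ an edge})
\]
has a solution in vectors $q_v\in\mathbb R^2$ for all real numbers $c_e$. Flexibility is preserved when we add a vertex with at most two edges, no two of them parallel. It is also preserved when we subdivide an edge or a leg.

\begin{lemma}\label{subst}
Let $v$ be a vertex of a drawing $D$, and let $D'$ be a drawing of a pole whose legs have the same directions as the edges and legs at $v$. Suppose that $D$ is flexible, or that the lines of the legs of $D'$ have a common point. Then the pole can be substituted for $v$, giving a drawing in which all edges and legs keep their directions. If $D$ and $D'$ are both flexible, so is the new drawing.
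\end{lemma}

\begin{proof}
Let $p_w$ be the position of $w$ in $D$, with $p_v=0$. For an edge $e$ at $v$, let $t_e$ be the starting point of the corresponding leg of $D'$. Choose vectors $q_w$ such that $\lambda_e(q_v-q_w)=-\lambda_e(t_e)$ for the edges $e=vw$, and $\lambda_e(q_w-q_{w'})=0$ for all other edges $e=ww'$. This is possible if $D$ is flexible. In the other case, move the common point to the origin and take $q_w=0$ for all $w$.

Put each $w\ne v$ at $p_w+\varepsilon q_w$, and each vertex $t$ of $D'$ at $\varepsilon(q_v+t)$. For small $\varepsilon>0$ all edges have the right directions, and a vertex stays away from any edge or leg that it did not meet in $D$. The edges and legs formerly at $v$ lie along the legs of a copy of $D'$, so they pass through no vertex of this copy. Thus we have a drawing.

For the last statement, first solve the equations belonging to $D'$. Adding a common vector to this solution preserves them, so the remaining equations can be solved by the flexibility of $D$.
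\end{proof}

A {\em tripod} is a drawing of a pole with three legs such that the legs have different slopes, three different slopes occur at every vertex, and the whole line of each leg contains only one vertex. We may thus reverse any leg of a tripod. The {\em offset} of a tripod is the height of its horizontal leg minus the height at which the lines of the other two legs cross. Scaling a tripod by a nonzero factor, possibly negative, multiplies its offset by that factor.

The drawing of $K_{3,3}$ in Figure \ref{small} consists of the sides and the main diagonals of the hexagon
\[
h_1=(-1,0),\ \ h_2=(1,0),\ \ h_3=(3,2),\ \ h_4=(2,3),\ \ h_5=(-2,3),\ \ h_6=(-3,2).
\]

\begin{lemma}\label{expand}
\begin{enumerate}
\item[(a)] In any drawing, a fan or a T can be expanded, in either way, so that all directions are kept and no new vertex is a Y.
\item[(b)] If a pole has a flexible drawing, then so do all its expansions.
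\item[(c)] Every expansion of the one-vertex pole can be drawn as a tripod.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the triangle $(0,0),(2,0),(1,1)$. If its legs have the directions W, E, NE, respectively, they form a T. With NW, E, NE they form a fan. In both cases their lines pass through $(0,0)$. With NW, NE, E we get a tripod.

For $K_{2,3}$, join both $(2,0)$ and $(2,2)$ to each of $(0,0),(4,0),(4,2)$, and give these three vertices the legs W, E, NE. The legs form a T, and their lines pass through $(2,0)$. For a second drawing, delete $h_3$ from the drawing of $K_{3,3}$ and extend its three edges to rays through $h_3$. This is a tripod whose legs form a fan and have a common point.

None of these drawings has a Y. All are flexible, since they can be built by adding vertices with at most two edges, no two parallel. Now (a) and (b) follow from Lemma \ref{subst}, after applying a symmetry or reversing legs of a tripod. For (c), start with one vertex with legs of three slopes, and substitute a tripod in each step. For small $\varepsilon$ the result is again a flexible tripod.
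\end{proof}

\subsection{Preliminaries}

We begin with cycles. Numbers are called {\em independent} if they are linearly independent over the rationals.

\begin{lemma}\label{cycle}
Let $uv_1\ldots v_n$ be a cycle with $n\ge3$, and prescribe independent heights $y(v_1),\ldots,y(v_n)$. If the cycle is odd, suppose that one vertex $v_j$ with $1<j<n$ has been declared {\em flat}, and that its height lies between those of its neighbors. Call all other vertices {\em corners}, and denote them by $u,c_1,\ldots,c_k$ in cyclic order. Then the cycle has a drawing with slanted edges, with the prescribed heights, and with
\begin{equation}\label{close}
y(u)=y(c_1)-y(c_2)+\cdots+y(c_k),
\end{equation}
in which the slope changes exactly at the corners.

The same holds if the corners are replaced by sufficiently small tripods. In that case $y(c)$ is the height of the horizontal leg at $c$, and each $y(c)$ in \eqref{close}, including $y(u)$, is replaced by $y(c)-o(c)$, where $o(c)$ is the offset.
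\end{lemma}

\begin{proof}
Note that $k$ is odd and $k\ge3$. Put $w_0=0$ and $w_i=y(c_i)-w_{i-1}$, and let $L_i$ be the line $y+(-1)^ix=2w_i$. If $i$ and $j$ have different parities, then $L_i$ and $L_j$ cross at height $w_i+w_j$. Put $c_i$ at $L_{i-1}\cap L_i$ and $u$ at $L_k\cap L_0$. Put the flat vertex at its prescribed height on the segment between its neighbors. By independence, the lines are distinct and the flat vertex lies on only one of them. So this is a drawing.

It remains a drawing when the heights $y(c)$ are changed slightly to $y(c)-o(c)$. Then place each tripod so that the lines of its slanted legs cross at the corresponding corner, reversing legs as needed.
\end{proof}

\begin{definition}
Let each leg of a pole be labeled {\em incoming} or {\em outgoing}. A {\em layout} is an ordered partition of the vertices into zero or more {\em pieces} $P_1,P_2,\ldots$, followed by zero or more {\em end cycles}, with the following properties.
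\begin{enumerate}
\item Each end cycle induces a cycle. Each piece has a rooted spanning tree in which every vertex has at most one child, except possibly for one {\em fork}, which has two children and is not the root. The legs, and the edges outside these trees and cycles, are called {\em level}.
\item A level edge inside a piece joins a vertex to one of its descendants. We direct it towards the descendant, and we direct an edge between two parts towards the later part.
\item Every vertex has at most one incoming and at most one outgoing level edge or leg. Every root and every vertex of an end cycle has an incoming one.
\end{enumerate}
\end{definition}

The level edges and legs form disjoint directed paths, which we call {\em rails}. Every vertex other than a fork lies on exactly one rail. A vertex of an end cycle is the last vertex of its rail, so a rail contains at most one such vertex.

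\begin{lemma}\label{layout}
Suppose that a reduced pole has at most one outgoing leg, at most one incoming leg at each vertex, and at least one incoming leg in each component. Then it has a layout.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Call a vertex {\em marked} if it has an incoming leg. Suppose that all vertices are marked. Then there is no outgoing leg, as its end would be the only vertex with an odd number of neighbors. So the components are cycles, and we take them as end cycles.

Otherwise we work in a component that has an unmarked vertex. For a vertex set $Z$, the {\em $Z$-load} of a vertex outside $Z$ is its number of neighbors in $Z$, plus one if it is marked. We say that $Z$ {\em overloads} the vertex if this load is at least two. It is enough to find a first piece $P$ that satisfies the conditions on pieces and overloads no vertex. We can then delete $P$, turn the edges leaving it into incoming legs, and apply induction.

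A path is {\em critical} if it starts at a marked vertex and overloads some vertex. Such paths exist: a maximal path from a marked vertex, with its last vertex removed, overloads that vertex. Let $k$ be the least length of a critical path, and consider a critical path $z_0\ldots z_k$. By minimality it is induced, and only $z_0$ is marked. Moreover, it overloads one or two vertices, and these are adjacent to $z_k$ and have load exactly two.

Suppose that it overloads just one vertex. Append this vertex to the path. The appended vertex has only one further edge or leg, so the new path overloads at most one vertex, which is adjacent to its end and has load two. Continue until no vertex is overloaded. The final path, rooted at $z_0$, is a suitable piece. Indeed, each of $z_1,\ldots,z_k$ has a single level edge or leg, while $z_0$ and each appended vertex have at most two, exactly one of which is incoming.

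We may therefore assume that {\em every critical path of length $k$ overloads two vertices}. Then $k\ne0$. Otherwise two marked vertices are adjacent. The marked vertices of our component induce disjoint paths, and an end of a nontrivial one would overload just one vertex.

\smallskip\noindent{\em Case 1: $k=1$.}
No two marked vertices are adjacent. As there are no triangles, our assumption says that a vertex with two marked neighbors has three. Call such a vertex a {\em center}, and call two centers {\em twins} if they have two common neighbors. If a center $z$ has no twin, then $z$ and its neighbors overload no vertex, and they form a piece with fork $z$.

So suppose that every center has a twin. Let $z$ and $w$ be twins, with neighbors $t_1,t_2,t_3$ and $t_1,t_2,t_4$. Here $t_3\ne t_4$, since there is no $K_{2,3}$. A common neighbor of $t_3$ and $t_4$ would be a center. Its twin would be adjacent to $t_3$ or $t_4$, and hence be $z$ or $w$, but it shares only one neighbor with each of these. So there is no such vertex, and $P=\{z,w,t_1,t_2,t_3,t_4\}$ overloads nothing. Take the tree formed by the path $t_1zt_2wt_4$ and the edge $zt_3$, rooted at $t_1$. The only level edge inside $P$ is $t_1w$, and $P$ is a suitable piece.

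\smallskip\noindent{\em Case 2: $k\ge2$.}
Let $z_0\ldots z_k$ overload $t$ and $t'$, and put $Z=\{z_0,\ldots,z_{k-2}\}$. As there are no triangles, both $t$ and $t'$ have $Z$-load one. They are not both marked, since $k\ge2$. So we may assume that, for some $j\le k-2$, the vertex $t'$ is adjacent to $z_j$, and $t$ has load one with respect to $\{z_0,\ldots,z_j\}$. Then $z_0\ldots z_jt'z_k$ is critical, whence $j=k-2$. We have shown:
\begin{itemize}
\item[$(*)$] On every critical path $z_0\ldots z_k$, the vertex $z_{k-2}$ has two neighbors outside $\{z_0,\ldots,z_{k-2}\}$, and both are adjacent to $z_k$.
\end{itemize}
For our path these neighbors are $z_{k-1}$ and $t'$. Let $P=\{z_0,\ldots,z_k,t,t'\}$, with root $z_0$, fork $z_k$ and leaves $t,t'$. It satisfies the conditions on pieces.

Suppose that $P$ overloads a vertex $w$. Since $Z$ does not, $w$ is adjacent to one of $z_{k-1},t',t$, all of which have $Z$-load one. Two vertices of $Z$-load one are never adjacent: otherwise either both are marked, or one of them can be appended to some $z_0\ldots z_i$ with $i\le k-2$ to give a critical path, and both possibilities contradict the minimality of $k$. Thus $w$ has $Z$-load zero, and it is adjacent to at least two of $z_{k-1},t',t$.

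If $w$ is adjacent to $t$ and to $f\in\{z_{k-1},t'\}$, then $z_0\ldots z_{k-2}fw$ is critical, and $(*)$ applies to it. So in every case $w$ is adjacent to both $z_{k-1}$ and $t'$. These two vertices then have the three common neighbors $z_{k-2},z_k,w$, which is impossible in a reduced pole.
\end{proof}

\begin{lemma}\label{draw}
Give distinct heights to the rails of a layout. Suppose that every end cycle has a drawing with slanted edges in which each vertex has the height of its rail. Then the pole has a flexible drawing in which every rail runs from west to east at its given height and no vertex of a piece is a Y.
\end{lemma}

\begin{proof}
Within a piece, a rail moves from ancestors to descendants. Hence the two ends of a tree edge are not on a common rail, and neither are the two children of a fork. Give each fork a new height strictly between the heights of its children. Draw each tree by the rule
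\begin{equation}\label{rule}
x(w)=x(v)+|y(w)-y(v)|\qquad\text{if $w$ is a child of $v$}.
\end{equation}
The tree edges are slanted, and $x$ increases along every path from the root. So a tree edge could pass through a vertex of its piece only if they belong to different branches at the fork. Changing the height of the fork translates the vertices and edge lines of one branch horizontally with respect to those of the other. Thus we have to avoid only finitely many heights.

Translate the parts horizontally into disjoint vertical strips, in their given order. Then $x$ increases along every rail, and no other vertex has the height of that rail. So we have a drawing. A fork is a T, and so is a vertex with two level edges or legs. Every other vertex of a piece has one slanted edge to its left and one to its right, so it is not a Y.

It remains to check flexibility. The equations of the level edges prescribe differences of the $y$-coordinates of the $q_v$ along the rails. They can be solved, with a free additive constant on each rail. Given the $y$-coordinates, the other equations prescribe differences of $x$-coordinates. On a tree these can always be solved. On an end cycle they can be solved if one linear equation in the $y$-coordinates holds, and a vertex where the slope changes has a nonzero coefficient in it. The rail of this vertex contains no other vertex of an end cycle, so we can use its constant to satisfy the equation.
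\end{proof}

\subsection{Proof}

In the next three lemmas $G$ is a connected reduced cubic graph, and $A=a_0a_1\ldots a_m$ is a shortest cycle of $G$, of length $g=m+1\ge4$. The cycle $A$ is induced. If a vertex outside $A$ had two neighbors on $A$, there would be a cycle of length at most $g/2+2$. This forces $g=4$ and gives a triangle or a $K_{2,3}$. Hence Lemma \ref{layout} applies to $G-A$, with the edges from $A$ as incoming legs.

Fix a layout of $G-A$. Let $R_i$ be the rail that starts with the leg from $a_i$. Its height will be denoted by $y_i$. We call the layout {\em aligned} if $m=3$ and there is an end cycle $b_0b_1b_2b_3$ with $b_i$ on $R_i$ for every $i$.

\begin{lemma}\label{cap}
If the layout has a piece and is not aligned, then $G$ has a flexible drawing.
\end{lemma}

\begin{proof}
The root $r$ of $P_1$ is adjacent to a vertex of $A$, which we take to be $a_0$. We are still free to reverse the order of $a_1,\ldots,a_m$. We shall draw $a_0a_1$ horizontally and $a_0r$ slanted, so that $A$ imposes only inequalities on the heights.

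Give $a_i$ the height $y_i$ for $i\ge1$, and give $a_0$ the height $y_1$. Suppose that $y_1,\ldots,y_m$ are independent, and that for some $s$ with $2\le s\le m$ the height of $a_s$ lies between the heights of its neighbors on $A$. Put $x(a_s)=0$. Using rule \eqref{rule}, draw the two paths $a_sa_{s-1}\ldots a_1$ and $a_s\ldots a_ma_0r$, and continue from $r$ with the tree of $P_1$; see Figure \ref{figcap}. Let $\delta=x(a_1)-x(a_0)$, which depends only on $y_1,\ldots,y_m$. The condition we need is
\begin{equation}\label{gap}
0<\delta<2|y_0-y_1|.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[black!10] (4,-2)--(9.6,3.6)--(10,3.6)--(10,-3)--(5,-3)--cycle;
\draw[thick] (4,0)--(1,3)--(0,2)--(4,-2);
\draw (1,3)--(10,3) (0,2)--(10,2) (2,0)--(10,0) (4,-2)--(10,-2);
\pts{(4,0),(1,3),(0,2),(2,0),(4,-2)}
\node[left] at (0,2) {$a_3$}; \node[above] at (1,3) {$a_2$};
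\node[above right] at (4,0) {$a_1$}; \node[below left] at (2,0) {$a_0$};
\node[below left] at (4,-2) {$r$};
\node[right] at (10,3) {$R_2$}; \node[right] at (10,2) {$R_3$};
\node[right] at (10,0) {$R_1$}; \node[right] at (10,-2) {$R_0$};
\end{tikzpicture}
\caption{The cycle $A$ for $m=s=3$. The piece $P_1$ lies in the shaded cone.}
\label{figcap}
\end{figure}

\smallskip\noindent{\em Step 1: condition \eqref{gap} suffices.}
Assume that the heights satisfy \eqref{gap} and the hypotheses of Lemma \ref{draw}. The cycle $A$ lies in the cone $x\le x(a_1)-|y-y_1|$, and $P_1$ lies in the cone $x\ge x(r)+|y-y_0|$. These cones are disjoint, because
\[
x(a_1)-x(r)=\delta-|y_0-y_1|<|y_0-y_1|.
\]
On each horizontal line the first cone lies to the left of the second.

Let $p,p'\ne a_s$ be vertices of $A$, one on each of the two paths. As an integer combination of $y_1,\ldots,y_m$, the difference $x(p)-x(p')$ contains $y_s$ with coefficient $\pm2$, whereas $y(p)-y(p')$ does not contain $y_s$. So $p$ and $p'$ are not on a common slanted line. Consequently no edge of one path, including $a_0r$, passes through a vertex of the other.

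Place the remaining parts to the right, as in Lemma \ref{draw}. The rail $R_1$ now begins with $a_0,a_1$, the rail $R_i$ with $a_i$ for $i\ge2$, and $R_0$ with $r$. The $x$-coordinate increases along each rail, so we have a drawing of $G$. Apart from the end cycles, the slanted edges still form a forest. Hence the proof of flexibility in Lemma \ref{draw} applies unchanged.

\smallskip\noindent{\em Step 2: the heights other than $y_1,\ldots,y_m$.}
Every end cycle has at least $m+1$ vertices. Call it {\em tight} if it has exactly $m+1$ vertices and meets all of $R_1,\ldots,R_m$, and in that case let $u$ be its remaining vertex. At most one end cycle is tight. Any other end cycle has two vertices $u,v$ outside $R_1,\ldots,R_m$, and we choose them so that $u$ is not on $R_0$. The rails of the vertices $u$ will get their heights from \eqref{close}. All other rails are called {\em free}, and get independent heights. Then all rails have distinct heights.

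In Step 3 we choose $s$ and $y_1,\ldots,y_m$ so that $\delta>0$, so that Lemma \ref{cycle} applies to the tight cycle if there is one, and so that \eqref{gap} holds if the vertex $u$ of the tight cycle lies on $R_0$. Suppose that this has been done, and choose the other free heights. If $R_0$ is free, we obtain \eqref{gap} by taking $|y_0|$ large.

For each odd end cycle $B$ that is not tight, now make $|y(v)|$ very large. The path $B-u$ has at least four vertices, so it has an edge at $v$ and an edge not at $v$. Hence its edges cannot go alternately up and down for both signs of $y(v)$. For a suitable sign there is a vertex that we can declare flat. Thus Lemma \ref{cycle} draws all end cycles.

\smallskip\noindent{\em Step 3: the heights $y_1,\ldots,y_m$.}
First let $m=3$. Take $s=3$ and $y_1<y_3<y_2$, so that $\delta=2(y_2-y_3)>0$. A tight cycle is even and needs no flat vertex. Suppose that its vertex $u$ lies on $R_0$. As the layout is not aligned, the vertex opposite to $u$ lies on $R_1$ or $R_3$, and we may assume that $A$ was labeled so that it lies on $R_1$. Then
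\[
y_0-y_1=(y_2-y_1)+(y_3-y_1)>y_2-y_3,
\]
which gives \eqref{gap}.

Now let $m\ge4$ and $s=m-1$. We first fix an order of $y_1,\ldots,y_m$ in which
\begin{equation}\label{order}
y_m\text{ is the smallest},\qquad y_1<y_2,\qquad y_{m-1}<y_{m-2}.
\end{equation}
Any such order will do, unless there is an odd tight cycle $B$. In that case, identify the vertices of the path $B-u$ with the indices $1,\ldots,m$ of their rails. After reversing the labeling of $A$ if necessary, the set of ends of this path is not $\{1,m-1\}$.
\begin{itemize}
\item If $m-1$ is an inner vertex, declare it flat. Order the other indices with $m$ first, $m-2$ last and $1$ before $2$.
\item If $m-1$ is an end, then $1$ is an inner vertex, and we declare it flat. Order the other indices with $m$ first, $2$ last and $m-1$ before $m-2$.
\end{itemize}
In both cases insert the flat vertex between its two neighbors on $B$. The resulting order satisfies \eqref{order}.

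Choose independent $y_1,\ldots,y_{m-1}$ in the given order, and put
\[
\mu=\frac12\Big(y_1+y_{m-1}-\sum_{i=1}^{m-2}|y_{i+1}-y_i|\Big).
\]
By the triangle inequality $\mu\le y_j$ for all $1\le j\le m-1$, and the last two conditions of \eqref{order} make these inequalities strict. They also show that $\mu$ is a rational combination of $y_1,\ldots,y_{m-1}$ in which both $y_1$ and $y_{m-1}$ have coefficient $1$. Let $y_m=\mu+\varepsilon$ for a small $\varepsilon>0$ that keeps the heights independent. Then $y_m$ is the smallest, and
\[
\delta=\sum_{i=1}^{m-2}|y_{i+1}-y_i|-(y_{m-1}-y_m)-(y_1-y_m)=2\varepsilon.
\]

Suppose that the vertex $u$ of the tight cycle lies on $R_0$. By \eqref{close} we have $y_0=\sum_{i=1}^m\sigma_iy_i$, where $\sigma_i=0$ for a flat vertex, $\sigma_i=\pm1$ otherwise, and $\sigma_i=1$ for the two neighbors of $u$. At $\varepsilon=0$, the coefficients of $y_1$ and $y_{m-1}$ in $y_0-y_1$ are
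\[
\sigma_1+\sigma_m-1\qquad\text{and}\qquad\sigma_{m-1}+\sigma_m.
\]
If there is no flat vertex, the first is odd. If $m-1$ is flat, the second is odd. If $1$ is flat, they equal $\sigma_m-1$ and $\sigma_m+1$. So $y_0-y_1\ne0$ at $\varepsilon=0$, and \eqref{gap} holds for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{aligned}
If the layout is aligned, then every expansion of $G$ has a drawing.
\end{lemma}

\begin{proof}
An expansion of $G$ replaces each vertex $v$ by an expansion of the one-vertex pole. By Lemma \ref{expand}(c) we can draw the latter as a tripod, say with offset $o(v)$. We first arrange that
\begin{equation}\label{balance}
\sum_{i=0}^3(-1)^io(a_i)=\sum_{i=0}^3(-1)^io(b_i).
\end{equation}
Unless exactly one of these eight offsets is nonzero, this can be done by scaling the tripods with suitable nonzero factors. If only $o(z)$ is nonzero, we postpone the expansion of $z$, and use a single vertex, with offset zero, as its tripod.

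Apply Lemma \ref{cycle} to $A$ and to $b_0b_1b_2b_3$, with $u=a_0$ and $u=b_0$ and with the same heights $y_1,y_2,y_3$. If there is a postponed vertex $z$, choose the heights so that $z$ is the highest vertex of its cycle. Apply the lemma to the other end cycles too; they do not meet $R_0,\ldots,R_3$. We choose all prescribed heights independent, together with the heights of the rails that meet no end cycle.

Replace the corners of all these cycles by their tripods, scaled by a common small factor. By \eqref{balance}, the horizontal legs at $a_0$ and $b_0$ still have the same height. The heights of the rails remain distinct, and each tripod stays away from the heights of the other rails. So we can draw the pieces and arrange the parts as in Lemma \ref{draw}, with $A$ in an additional strip on the left. The level edges reach the tripods along their horizontal legs.

The vertices still to be expanded are those of the pieces, the flat vertices, and possibly $z$, whose slanted edges point SW and SE. None of them is a Y, so Lemma \ref{expand}(a) completes the drawing.
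\end{proof}

We also need the other three drawings in Figure \ref{small}, which are obtained from that of $K_{3,3}$.
\begin{itemize}
\item Make the crossings $(\pm1,2)$ into vertices and erase the segment between them. This gives the graph $J$, the prism with one vertex expanded into a triangle.
\item Subdivide $h_1h_4$ and $h_2h_5$ at height $1/2$ and join the new vertices. This gives the Wagner graph, which consists of two $4$-cycles joined by a perfect matching that does not respect their cyclic order.
\item In the last drawing, add subdivision vertices at $(0,1/2)$ and $(3/2,2)$ and join them. This gives the Petersen graph.
\end{itemize}
None of the four drawings has a Y. By Lemma \ref{expand}(a), all expansions of these four graphs can be drawn.

\begin{lemma}\label{reduced}
Every expansion of a connected reduced cubic graph $G$ has a drawing.
\end{lemma}

\begin{proof}
By Lemmas \ref{cap}, \ref{expand}(b) and \ref{aligned}, we may assume that the layout has no piece and is not aligned. Then every vertex of $G-A$ has a neighbor on $A$, so $G-A$ is a single cycle of length $g$, matched to $A$. Adjacent vertices of this cycle are matched to vertices at distance at least $g-3$ along $A$. For $g\ge6$ this is impossible, as at most one vertex of $A$ is that far from a given one. For $g=5$ we get the Petersen graph, and for $g=4$ the Wagner graph.
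\end{proof}

Next we deal with cuts of size two. A {\em dipole} is a pole with exactly two legs in which $d(X)\ge2$ for every nonempty vertex set $X$. It is connected, and its legs start at two different vertices, its {\em terminals}.

\begin{lemma}\label{dipole}
Every dipole $H$ has a flexible drawing in which the legs have the same direction, and a flexible drawing in which they have opposite directions.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. In each case we assume that the earlier cases do not apply.

\smallskip\noindent{\em Case 1: the terminals $p,q$ are adjacent.}
Draw the dipole $H-\{p,q\}$ with both legs pointing W. Put $p$ and $q$ far out on these legs, so that $pq$ is slanted. The legs of $H$ can now both point W, or they can extend the segment $pq$ in both directions.

\smallskip\noindent{\em Case 2: $d(X)=2$ for some proper subset $X$ of the vertices.}
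Take a maximal such $X$. It is a dipole containing at most one terminal of $H$. Replace $X$, together with the two edges or legs leaving it, by a single edge or leg $e$. If $e$ is an edge $pq$, then $p\ne q$, as otherwise $d(X\cup\{p\})=1$. Also, $p$ and $q$ are not adjacent in $H$. Otherwise $d(X\cup\{p,q\})=2$, so this set contains all vertices by maximality, and we are in Case 1.

Thus we obtain a smaller dipole. In either of its two drawings, subdivide $e$ at a point on no other edge or leg. By Lemma \ref{subst}, we can replace the new vertex by a drawing of $X$ with opposite legs, after applying a symmetry.

\smallskip\noindent{\em Case 3: $H$ contains a triangle or a $K_{2,3}$, with vertex set $X$.}
This subgraph is induced, since $d(X)\ge2$, and so $d(X)=3$. If no outside vertex has two neighbors in $X$, contract $X$, and use induction and Lemma \ref{expand}(b). If $w$ is such a vertex, then $d(X\cup\{w\})\le2$, so there are no other vertices. Thus $H$ is $K_4$ or $K_{3,3}$ with one edge replaced by two legs. In the first case put the terminals at $(0,\pm1)$ and the other vertices at $(\pm1,0)$, and use horizontal legs. In the second, delete $h_4h_5$ from the drawing of $K_{3,3}$, and let the legs at $h_4$ and $h_5$ point E and W, or both NE. These drawings are flexible.

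\smallskip\noindent{\em Case 4: $H$ is reduced.}
Label both legs incoming, or one incoming and one outgoing, and apply Lemma \ref{layout}. The vertices of the end cycles lie on different rails, so we can choose distinct heights for the rails such that Lemma \ref{cycle} draws all end cycles. Now apply Lemma \ref{draw}.
\end{proof}

\begin{lemma}\label{cubic}
Every connected bridgeless cubic graph $G$ other than $K_4$ and the prism has a drawing.
\end{lemma}

\begin{proof}
Suppose that $G$ has an edge cut of size two. Its sides are dipoles. By Lemma \ref{dipole}, we can draw one side with both legs pointing E and the other with both legs pointing W. In each drawing the two legs have different heights. Scale and translate the second drawing, and reflect it in a horizontal line if necessary, so that corresponding legs have equal heights. Then move it far to the east and join the two sides.

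Now let $G$ be $3$-edge-connected, and suppose that $X$ is the vertex set of a triangle or a $K_{2,3}$. Then $d(X)=3$. If an outside vertex $w$ has two neighbors in $X$, then $d(X\cup\{w\})\le2$, so $G$ is $K_4$ or $K_{3,3}$. Otherwise, contracting $X$ gives a smaller $3$-edge-connected cubic graph. Hence $G$ is an expansion of a reduced graph, of $K_{3,3}$, or of $K_4$. We have dealt with the first two possibilities.

Expanding a vertex of $K_4$ into a $K_{2,3}$ gives a triangle matched to a $K_{2,3}$, which is an expansion of $K_{3,3}$. Expanding it into a triangle gives the prism. Expanding a vertex of the prism gives either $J$, or a graph that is seen to be an expansion of $K_{3,3}$ by contracting the remaining triangle. So every expansion of $K_4$, other than $K_4$ and the prism, is an expansion of $K_{3,3}$ or of $J$.
\end{proof}

The last lemma holds for an arbitrary set of slopes.

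\begin{lemma}\label{bridge}
Let two disjoint graphs $G_1,G_2$ have straight-line drawings with slopes from a set $S$. Suppose that some slope $\sigma\in S$ occurs neither at the vertex $v_1$ of $G_1$ nor at the vertex $v_2$ of $G_2$. Then the graph obtained by joining $v_1$ to $v_2$ can be drawn with $S$.
\end{lemma}

\begin{proof}
Put both $v_1$ and $v_2$ at the origin, and take a disc that contains $G_1$. Enlarge $G_2$ until only $v_2$ and its edges meet the disc. Then translate $G_2$ by a small amount along a line of slope $\sigma$. Now the edges at $v_2$ miss the vertices of $G_1$, the edges of $G_1$ miss $v_2$, and the segment $v_1v_2$ contains no further vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ have maximum degree at most three and contain none of the three graphs. We use induction on the number of vertices, and we may assume that $G$ is connected and has an edge. If $G$ has a bridge, draw its two sides. At each end of the bridge some slope is unused, and a symmetry makes this slope horizontal. So Lemma \ref{bridge} applies.

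Let $G$ be bridgeless, so that all degrees are two or three. If $G$ is cubic, use Lemma \ref{cubic}. If $G$ has at least two vertices of degree two, take two copies of $G$ and join the corresponding vertices of degree two. Lemma \ref{cubic} draws the resulting graph, and hence $G$, unless $G$ is a triangle, which can be drawn directly.

So let $w$ be the only vertex of degree two, with neighbors $p$ and $q$. If these are adjacent, draw the dipole $G-w$ as in Case 1 of Lemma \ref{dipole}, with $q$ to the left of $p$. Put $w$ at the height of $p$, on the second slanted line through $q$. Then $w$ is to the left of both, and we have a drawing of $G$.

If $p$ and $q$ are not adjacent, then $G$ arises by subdividing an edge of a bridgeless cubic graph other than $K_4$. By Lemma \ref{cubic}, only the prism remains to be considered. The prism with a subdivided triangle edge is obtained from our drawing of $J$ by erasing the edge from $(1,2)$ to $h_3$ and suppressing the vertex $(1,2)$. For the prism with a subdivided matching edge, take the triangle $(1,1),(2,0),(3,1)$ and its mirror image in the $y$-axis. Join $(1,1)$ and $(2,0)$ to their images, and join both $(3,1)$ and $(-3,1)$ to $(0,4)$.

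It remains to show that the three graphs have no drawing. Both $K_4$ and $K_4^+$ contain two triangles with a common edge. Up to a symmetry, a scaling and a translation, this edge has the ends $(\pm1,0)$, and the other two vertices are $(0,\pm1)$. The latter span a vertical line, which excludes $K_4$. The fifth vertex of $K_4^+$ would have to be one of $(\pm2,\pm1)$, and then one of its edges would pass through $(1,0)$ or $(-1,0)$.

For the prism, use the slopes $0,\pi/3,2\pi/3$. At a corner of the convex hull the three edges have consecutive directions, so the angle of the hull is at least $2\pi/3$. As there are only six vertices, the hull is a hexagon with all angles equal to $2\pi/3$, and its sides are edges. The other edges form a matching, so a triangle of the prism uses two sides of the hexagon and has an angle of $2\pi/3$. But every triangle with our slopes is equilateral.
\end{proof}

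\section{Larger sets of slopes and concluding questions}\label{sec3}

With any fourth slope, two of the three obstructions disappear.

\begin{proof}[Proof of Theorem \ref{good}]
Let $S$ consist of four slopes. To draw the prism, draw a triangle with three of them, and join it to a distant translate in the fourth direction.

We claim that for every $\sigma\in S$, the graph $K_4^+$ has a drawing with $S$ in which $\sigma$ does not occur at the vertex of degree two. After a linear map, $\sigma$ is horizontal and the other slopes have the direction vectors $(0,1)$, $(1,1)$ and $(1,t)$, where $t\ne0,1$. We may assume that $t\ne-1$, since the map $(x,y)\mapsto(y-x,y)$ preserves the horizontal slope and takes the set with $t=-1$ to the set with $t=1/2$. Draw the unit square with the diagonal from $(0,0)$ to $(1,1)$. Consider the line through $(1,0)$ with direction $(1,1)$ and the line through $(0,1)$ with direction $(1,t)$. The first meets the square only at $(1,0)$, and the second contains no other corner of the square. Putting the fifth vertex at their intersection proves the claim.

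Now let $G$ be a connected graph of maximum degree at most three, different from $K_4$. We use induction on the number of vertices. By Theorem \ref{main} and the drawings above, we may assume that $G$ properly contains a copy of $K_4^+$. This copy is joined by a bridge to a vertex $v$ of the rest of $G$. Draw the rest by induction, choose a slope $\sigma\in S$ that does not occur at $v$, and apply the claim and Lemma \ref{bridge}. Different components can be placed far apart, so the first statement follows.

If $K_4$ can be drawn with a set of slopes, then this set has at least four elements by Theorem \ref{main}. So every component of every cubic graph can be drawn with it. The converse is trivial.
\end{proof}

Our construction uses repeated rescaling, and we have made no attempt to control the coordinates. Can the drawings of Theorem \ref{main}, with the slopes $0,\pi/4,3\pi/4$, be found on an integer grid of polynomial size?

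For the {\em slope parameter}, two vertices must be adjacent exactly when their line has one of the chosen slopes. This parameter is at most seven for cubic graphs \cite{kppt2}, and it was asked in \cite{mp} whether four is enough. Our drawings do not answer this question, since a rail may contain nonadjacent vertices.

\begin{thebibliography}{10}

\bibitem{bmw}
J.~Bar\'at, J.~Matou\v sek, and D.~R. Wood.
\newblock Bounded-degree graphs have arbitrarily large geometric thickness.
\newblock {\em Electron. J. Combin.}, 13(1), 2006.

\bibitem{desw}
V.~Dujmovi\'c, D.~Eppstein, M.~Suderman, and D.~R. Wood.
\newblock Drawings of planar graphs with few slopes and segments.
\newblock {\em Comput. Geom.}, 38(3):194--212, 2007.

\bibitem{dsw}
V.~Dujmovi\'c, M.~Suderman, and D.~R. Wood.
\newblock Graph drawings with few slopes.
\newblock {\em Comput. Geom.}, 38(3):181--193, 2007.

\bibitem{eng}
M.~Engelstein.
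\newblock Drawing graphs with few slopes.
\newblock Intel Competition for high school students, 2005.

\bibitem{kant}
G.~Kant.
\newblock Hexagonal grid drawings.
\newblock In {\em Proc. WG '92}, volume 657 of {\em LNCS}, pages 263--276. Springer, 1993.

\bibitem{kppt}
B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi, and G.~T\'oth.
\newblock Drawing cubic graphs with at most five slopes.
\newblock {\em Comput. Geom.}, 40(2):138--147, 2008.

\bibitem{kppt2}
B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi, and G.~T\'oth.
\newblock Cubic graphs have bounded slope parameter.
\newblock {\em J. Graph Algorithms Appl.}, 14(1):5--17, 2010.

\bibitem{mp}
P.~Mukkamala and D.~P\'alv\"olgyi.
\newblock Drawing cubic graphs with the four basic slopes.
\newblock arXiv:1106.1973, 2011.

\bibitem{ms}
P.~Mukkamala and M.~Szegedy.
\newblock Geometric representation of cubic graphs with four directions.
\newblock {\em Comput. Geom.}, 42(9):842--851, 2009.

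\bibitem{pp}
J.~Pach and D.~P\'alv\"olgyi.
\newblock Bounded-degree graphs can have arbitrarily large slope numbers.
\newblock {\em Electron. J. Combin.}, 13(1), 2006.

\bibitem{wc}
G.~A. Wade and J.-H. Chu.
\newblock Drawability of complete graphs using a minimal slope set.
\newblock {\em Comput. J.}, 37(2):139--142, 1994.

\end{thebibliography}

\end{document}
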